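# The Oracle Complexity of Simple Bilevel Optimization with a Convex Lower-level Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the minimization of a smooth function over the solution set of a smooth convex problem on a compact convex set $\mathcal Z$. The conditional gradient method of Jiang et al. (2023) solves this problem by minimizing linear functions over intersections of $\mathcal Z$ with halfspaces. We show that a standard linear minimization oracle for $\mathcal Z$ suffices, with no loss in the rate. Our method makes $O(\max\{1/\epsilon_f,1/\epsilon_g\})$ calls when the upper-level objective is convex, and $O(\max\{1/\epsilon_f^2,1/(\epsilon_f\epsilon_g)\})$ calls when it is not. The first bound is known to be optimal. We prove that the second is optimal too, even for deterministic methods that use the halfspace oracle. We then ask how many gradients the convex problem requires. The best known bounds are $\Omega(\epsilon^{-1/2})$ and $O(\epsilon^{-1/2}\log(1/\epsilon))$, and we show that neither is tight: the deterministic complexity is $\epsilon^{-1/2}(\log\log\log(1/\epsilon))^{\Theta(1)}$. In particular, no deterministic method attains the accelerated rate of single-level optimization.

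## 1 INTRODUCTION

When an optimization problem has many solutions, one often selects among them with a second objective. This leads to the *simple bilevel problem*

$$\min_{x}\ f(x)\quad\text{s.t.}\quad x\in\mathcal X_g^*:=\operatorname*{argmin}_{z\in\mathcal Z}g(z),\tag{1}$$

where $\mathcal Z\subset\mathbb R^d$ is compact and convex, $f$ and $g$ are smooth, and $g$ is convex. Over-parameterized regression, fair classification and continual dictionary learning all take this form (Jiang et al., 2023). The set $\mathcal X_g^*$ is known only implicitly, and the equivalent constraint $g(x)\le\min_{\mathcal Z}g$ violates Slater's condition.

The CG-BiO method of Jiang et al. (2023) replaces $\mathcal X_g^*$ by the part of $\mathcal Z$ that lies in a cutting halfspace, and takes a conditional gradient (CG) step. It needs $O(\max\{1/\epsilon_f,1/\epsilon_g\})$ iterations for convex $f$ and $O(\max\{1/\epsilon_f^2,1/(\epsilon_f\epsilon_g)\})$ for non-convex $f$. The halfspace can make the subproblem much harder than a call to the standard linear minimization oracle (LMO) of $\mathcal Z$. Later work therefore uses only the standard LMO, at the price of $O(\epsilon^{-2})$ calls for convex $f$ (Giang-Tran et al., 2023) and $\tilde O(\epsilon^{-4})$ calls for non-convex $f$ (Giang-Tran et al., 2025). One can also solve each halfspace subproblem by a fresh bisection on its multiplier, which multiplies the cost of CG-BiO by a logarithm.

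A second line of work allows projections and counts gradients. Cao et al. (2024) obtained $O(\max\{\epsilon_f^{-1/2},\epsilon_g^{-1}\})$. Wang et al. (2024) and Zhang et al. (2024) bisect on the optimal value, and the latter reach $O(\epsilon^{-1/2}\log(1/\epsilon))$ under smoothness alone. The known lower bound is the single-level one, $\Omega(\epsilon^{-1/2})$.

**Table 1.** Complexity for problem (1). A single $\epsilon$ means $\epsilon_f=\epsilon_g=\epsilon$, and $\Lambda=\log\log\log(1/\epsilon)$.

| Reference | $f$ | Oracle counted | Bound |
|---|---|---|---|
| Jiang et al. (2023) | convex | halfspace LMO | $O(\epsilon^{-1})$ |
| Giang-Tran et al. (2023) | convex | standard LMO | $O(\epsilon^{-2})$ |
| **Theorem 1** | convex | standard LMO | $O(\epsilon^{-1})$ |
| Jiang et al. (2023) | non-convex | halfspace LMO | $O(\epsilon_f^{-2}+\epsilon_f^{-1}\epsilon_g^{-1})$ |
| Giang-Tran et al. (2025) | non-convex | standard LMO | $\tilde O(\epsilon^{-4})$ |
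| **Theorems 2 and 3** | non-convex | either LMO | $\Theta(\epsilon_f^{-2}+\epsilon_f^{-1}\epsilon_g^{-1})$ |
| Zhang et al. (2024) | convex | gradient | $O(\epsilon^{-1/2}\log(1/\epsilon))$ and $\Omega(\epsilon^{-1/2})$ |
| **Theorems 4 and 5** | convex | gradient | $O(\epsilon^{-1/2}\Lambda^2\log\Lambda)$ and $\Omega(\epsilon^{-1/2}\sqrt{\Lambda/\log\Lambda})$ |

**Contributions.**

- We show that the halfspace subproblems of CG-BiO can be solved accurately enough with an amortized *constant* number of standard LMO calls, while storing three points. This gives the optimal rate for convex $f$, in any norm.
- For non-convex $f$, we obtain the rate of CG-BiO with the standard LMO. We also replace the initial gap $\Delta$ in its bound by $\min\{\Delta,L_fD^2\}$, and we prove a lower bound that matches in these parameters.
- For convex $f$, we reduce the logarithmic factor in the gradient complexity to a power of a triple logarithm. We prove that some such power is necessary, even for a linear $f$ on a Euclidean ball.

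**Additional Related Work.** Our algorithm combines the cutting plane of Jiang et al. (2023) with vertex caching (Braun et al., 2017) and with lower bounds of the kind used in level methods (Kelley, 1960; Lemaréchal et al., 1995). Cutting-plane search over a few multipliers appears in Xu (2022). The new ingredient is the amortized analysis. For general functional constraints, Lan et al. (2021) give CG methods with $O(\epsilon^{-2})$ calls. For non-convex $f$, Merchav and Sabach (2026) give a proximal method with rate $O(k^{-1/3})$ in a normalized gap.

Our lower bounds use resisting oracles (Nemirovski and Yudin, 1983). LMO lower bounds for convex objectives are due to Jaggi (2013) and Lan (2013), and Grimmer and Liu (2026) construct sets whose LMO reveals one direction per call. The non-convex lower bounds of Carmon et al. (2020) and Buzaglo and Kornowski (2026) count gradient queries, whereas Theorem 3 holds when the objectives are known.

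## 2 PRELIMINARIES

### 2.1 Assumptions and Definitions

We work in the setting of Jiang et al. (2023).

**Assumption 1.** With respect to a norm $\|\cdot\|$ and its dual:

1. $\mathcal Z$ is compact and convex, with diameter at most $D$;
2. $f$ and $g$ are differentiable near $\mathcal Z$, and their gradients are $L_f$- and $L_g$-Lipschitz on $\mathcal Z$;
3. $g$ is convex.

Let $g^*=\min_{\mathcal Z}g$, let $x^*$ solve (1), and put $f^*=f(x^*)$.

**Definition 1.** A point $x\in\mathcal Z$ is *$(\epsilon_f,\epsilon_g)$-optimal* if $g(x)-g^*\le\epsilon_g$ and, in addition,

- $f(x)-f^*\le\epsilon_f$ in the convex case;
- $\mathcal G(x):=\max_{s\in\mathcal X_g^*}\langle\nabla f(x),x-s\rangle\le\epsilon_f$ in the non-convex case.

The *standard LMO* returns a minimizer of a given linear function over $\mathcal Z$. The *halfspace LMO* does so over the intersection of $\mathcal Z$ with a given halfspace. A *gradient evaluation* returns the values and gradients of $f$ and $g$ at one point. Our bounds are stated in terms of

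$$N=\max\Big\{1,\ \frac{L_fD^2}{\epsilon_f},\ \frac{L_gD^2}{\epsilon_g}\Big\}.$$

Like CG-BiO, our methods start from $x_0\in\mathcal Z$ with $\hat g:=g(x_0)\le g^*+\epsilon_g/2$. Such a point costs $O(N)$ CG steps on $g$ (Jaggi, 2013), or $O(\sqrt N)$ accelerated steps in the Euclidean case (Nesterov, 2018). We write $\Delta=f(x_0)-\min_{\mathcal Z}f$.

### 2.2 Normalization

Theorems are stated in the original units. In our algorithms and their analysis, we divide $f$ by $N\epsilon_f$ and $g$ by $N\epsilon_g$. Then $L_fD^2\le1$ and $L_gD^2\le1$, and both accuracies equal $\epsilon:=1/N$.

For $\varphi\in\{f,g\}$ we write $\varphi_x(v)=\varphi(x)+\langle\nabla\varphi(x),v-x\rangle$. Smoothness gives

$$|\varphi(v)-\varphi_x(v)|\le\tfrac12L_\varphi\|v-x\|^2\le\tfrac12\qquad(x,v\in\mathcal Z).\tag{2}$$

## 3 PROPOSED ALGORITHM

At an iterate $x_k$, consider the affine functions

$$F(v)=f_{x_k}(v)-\ell,\qquad G(v)=g_{x_k}(v)-\hat g,$$

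where the scalar $\ell$ is a target value for $f$. CG-BiO minimizes $F$ over $\{v\in\mathcal Z:G(v)\le0\}$. We ask only for a point at which $F$ and $G$ are both at most a tolerance $\delta_k$, and we look for it first in the convex hull of a cache $V$. By linear programming duality,

$$\min_{s\in\operatorname{conv}V}\max\{F(s),G(s)\}=\max_{\theta\in[0,1]}\omega(\theta),\qquad\omega(\theta):=\min_{v\in V}\{\theta F(v)+(1-\theta)G(v)\}.\tag{3}$$

If this value is too large, we call the LMO at the midpoint of the interval on which $\omega$ is large. The call halves that interval. A CG step changes $F$ and $G$ only slightly, so it enlarges the interval by only a constant factor. Bisection therefore never has to restart.

> **Algorithm 1: CG-BiO with a standard LMO**
>
> **Input:** $x_0$, $\hat g$, a target $\ell$, stepsizes $\gamma_k$, and tolerances $\delta_k>0$. Set $V=\{x_0\}$.
>
> For $k=0,1,\dots$, with $F$, $G$ and $\omega$ always formed from the current $x_k$, $\ell$ and $V$:
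>
> 1. While $\max_{[0,1]}\omega>\delta_k$:
>    - (a) Let $[\alpha,\beta]=\{\theta\in[0,1]:\omega(\theta)\ge\delta_k/2\}$ and $\theta=(\alpha+\beta)/2$. Let $v_\alpha,v_\beta\in V$ attain $\omega(\alpha),\omega(\beta)$.
>    - (b) Call the LMO to get $v\in\operatorname{argmin}_{\mathcal Z}\langle\theta\nabla f(x_k)+(1-\theta)\nabla g(x_k),\cdot\rangle$. Put $m=\theta F(v)+(1-\theta)G(v)$.
>    - (c) Set $V=\{v_\alpha,v_\beta,v\}$. If $m>0$, set $\ell\leftarrow\ell+m/\theta$.
> 2. Choose $s_k\in\operatorname{conv}V$ with $\max\{F(s_k),G(s_k)\}\le\delta_k$.
> 3. Set $x_{k+1}=(1-\gamma_k)x_k+\gamma_ks_k$.

In step 1(a) the interval has positive length, so $\theta>0$. Step 2 is possible by (3). Apart from the LMO, each step involves at most three affine functions of one variable. The next lemma justifies the update of $\ell$.

**Lemma 1.** *In step 1(b), every $x\in\mathcal Z$ with $g(x)\le\hat g$ satisfies $f_{x_k}(x)\ge\ell+m/\theta$.*

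## 4 CONVERGENCE ANALYSIS

For convex $f$, we initialize $\ell=\min_{\mathcal Z}f_{x_0}$, which takes one LMO call.

**Theorem 1 (Convex upper-level).** *Let Assumption 1 hold and let $f$ be convex. With $\gamma_k=\delta_k=2/(k+2)$, Algorithm 1 satisfies, for every $K\ge1$,*

$$f(x_K)-f^*\le\frac{6N\epsilon_f}{K+1},\qquad g(x_K)-g^*\le\frac{6N\epsilon_g}{K+1}+\frac{\epsilon_g}2 .$$

*To compute $x_K$, it uses $K$ gradient evaluations and at most*

$$18K+\log_2\Big[(K+1)\Big(1+\frac{\Delta}{N\epsilon_f}\Big)\Big]$$

*calls to the standard LMO.*

Thus $K=\lceil12N\rceil$ gives an $(\epsilon_f,\epsilon_g)$-optimal point after $O(N+\log(1+\Delta/\epsilon_f))$ calls. The logarithm is additive, and it is absorbed whenever $\Delta/\epsilon_f\le2^N$. The order $N$ is optimal, because taking $f\equiv0$ or $g\equiv0$ gives a single-level problem (Jaggi, 2013; Lan, 2013).

For non-convex $f$, we use two stages.

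1. Run the method of Theorem 1 for $\lceil12N\rceil$ iterations with the affine function $f_{x_0}$ in place of $f$. Let $y_0$ be whichever of its output and $x_0$ has the smaller value of $f$.
2. Run Algorithm 1 from $y_0$ with the same $\hat g$ and $\gamma_k=\delta_k=\epsilon/3$, and call the iterates $y_k$. At the start of iteration $k$, return $y_k$ if $f(y_k)\le f(y_0)-\frac32L_fD^2$, and otherwise set $\ell=f(y_k)-\epsilon$. Also return $y_k$ as soon as a call gives $m>0$.

**Theorem 2 (Non-convex upper-level).** *Let Assumption 1 hold and put $H=\min\{\Delta,L_fD^2\}$. The two-stage method returns an $(\epsilon_f,\epsilon_g)$-optimal point after $O(N(1+H/\epsilon_f))$ gradient evaluations and*

$$O\big(N(1+H/\epsilon_f)+\log(1+\Delta/\epsilon_f)\big)$$

*calls to the standard LMO.*

The corresponding bound for CG-BiO is $O(N\Delta/\epsilon_f)$ halfspace calls after initialization. The gap $\Delta$ can be arbitrarily larger than $L_fD^2$.

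### 4.1 A Matching Lower Bound

One might hope to replace the product $1/(\epsilon_f\epsilon_g)$ by $1/\epsilon_g$. This is impossible, even with the stronger oracle.

**Theorem 3 (LMO lower bound).** *Fix positive numbers $L_f,L_g,D,\Delta,\epsilon_f,\epsilon_g$ with $H=\min\{\Delta,L_fD^2\}\ge54\epsilon_f$. On a Euclidean space of sufficiently large dimension, with points $x=(y,z)$, let*

$$f(x)=\tfrac{L_f}2\big(\|z\|^2-\|y\|^2\big),\qquad g(x)=\tfrac{L_g}2\|z\|^2 .$$

*Consider a deterministic algorithm that knows $f$ and $g$, receives a point $x_0\in\mathcal X_g^*$, and makes at most $NH/(864\epsilon_f)$ calls to the standard or halfspace LMO. There are a polytope $\mathcal Z$ of diameter at most $D$ with $f(x_0)-\min_{\mathcal Z}f\le\Delta$, and a valid oracle for it, such that the output is not $(\epsilon_f,\epsilon_g)$-optimal.*

Theorems 2 and 3 agree up to a universal constant and the additive logarithm.

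### 4.2 Gradient Complexity

We now count only gradient evaluations. The norm is Euclidean, $f$ is convex, and $\mathcal Z$ is known. The method below projects onto intersections of $\mathcal Z$ with two halfspaces, so it is not projection-free.

**Theorem 4 (Gradient upper bound).** *Let Assumption 1 hold and let $f$ be convex. Put $\Gamma=16+N+\Delta/\epsilon_f$ and $\Lambda=2+\log\log\log\Gamma$. A deterministic method finds an $(\epsilon_f,\epsilon_g)$-optimal point with*

$$O\big(\sqrt N\,\Lambda^2\log\Lambda+\log^2\Gamma\big)$$

*gradient evaluations, all at points of $\mathcal Z$.*

It is natural to expect that the true complexity is $O(\sqrt N)$. The next theorem shows otherwise.

**Theorem 5 (Gradient lower bound).** *There are constants $c,\epsilon_0>0$ with the following property. Let $\epsilon<\epsilon_0$, $d\ge1/\epsilon$ and $\Lambda=\log\log\log(1/\epsilon)$. Let $\mathcal Z$ be the unit ball of $\mathbb R^d$ and let $f$ be the first coordinate. For every deterministic algorithm that makes at most*

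$$c\sqrt{\frac{\Lambda}{\epsilon\log\Lambda}}$$

*gradient evaluations, at arbitrary points of $\mathbb R^d$, there is a convex $g$ with $1$-Lipschitz gradient for which the output is not $(\epsilon,\epsilon)$-optimal.*

Both theorems come from one combinatorial game, studied in Appendix D. A method must locate $f^*$ among roughly $\log(1/\epsilon)$ scales, which we call levels. A step at one level either improves a point, which helps at all higher levels, or produces a cut, which helps at all lower levels. A sequence of improvements cannot be continued at a lower level. This restriction causes the extra factor.

## 5 CONCLUSION

The standard LMO attains the optimal rates for simple bilevel optimization, for both convex and non-convex upper-level objectives. In gradient evaluations, the convex problem is strictly harder than single-level optimization, by a power of $\log\log\log(1/\epsilon)$. We have not determined the exponent, which lies between $1/2$ and $2$. Our lower bounds cover deterministic methods in high dimension. Randomized methods and the gradient complexity of the non-convex case are left open.

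## A SUPPORTING LEMMAS

Appendices A, B and E.1 use the normalized units of Section 2.2.

### A.1 Proof of Lemma 1

Convexity of $g$ gives $G(x)\le g(x)-\hat g\le0$. Since $v$ minimizes $\theta F+(1-\theta)G$ over $\mathcal Z$, we have $m\le\theta F(x)=\theta(f_{x_k}(x)-\ell)$. ∎

### A.2 The Effect of One Step

**Lemma 2.** *Let $x,s,v\in\mathcal Z$, $\gamma\in[0,1]$ and $x^+=(1-\gamma)x+\gamma s$. For $\varphi\in\{f,g\}$,*

$$\varphi(x^+)\le(1-\gamma)\varphi(x)+\gamma\varphi_x(s)+\tfrac12\gamma^2,\qquad\varphi_{x^+}(v)-\varphi_x(v)\le\tfrac32\gamma .$$

*Proof.* The first inequality is (2) with $\|x^+-x\|\le\gamma D$. For the second,

$$\varphi_{x^+}(v)-\varphi_x(v)=[\varphi(x^+)-\varphi_x(x^+)]+\langle\nabla\varphi(x^+)-\nabla\varphi(x),v-x^+\rangle\le\tfrac12\gamma^2+\gamma.\qquad∎$$

### A.3 Counting the Oracle Calls

**Lemma 3.** *Consider Algorithm 1, or the second stage of the non-convex method, with nonincreasing tolerances. Write $\delta$ for the current tolerance. Suppose that $F,G\ge-R$ on $\mathcal Z$ at all times. Suppose also that, from the end of iteration $i$ to the start of iteration $i+1$, the functions $F-\delta/2$ and $G-\delta/2$ increase by at most $\eta_i\ge0$ on $\mathcal Z$. Then iterations $0,\dots,k$ make at most*

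$$1+\log_2(2+2R/\delta_k)+9\sum_{i<k}\eta_i/\delta_i$$

*calls in total.*

*Proof.* For $u\in V$, define the affine function $e_u(t)=tF(u)+(1-t)G(u)-\delta/2$ on $[0,1]$. Let $e=\min_{u\in V}e_u$. At a call, the interval in step 1(a) is $I=\{e\ge0\}$, and a maximizer $t^*$ of $e$ has $e(t^*)>\delta/2$. Since $e$ is concave and at least $-R-\delta/2$ at both $0$ and $1$,

$$|I|\ge\frac{\delta}{2(R+\delta)}.\tag{4}$$

Now consider two consecutive calls. Let $\delta$, $I=[\alpha,\beta]$, $\theta$ and $v$ refer to the first, and let $I'$ be the interval at the second. Let $\eta$ be the sum of the $\eta_i$ between them. Take $e_{v_\alpha}$ and $e_{v_\beta}$ just before the first call, and $e_v$ just after its step 1(c). Raising $\ell$ only decreases $F$, so each of these three functions is at least $-\eta$ on $I'$.

If $\alpha>0$, then $e_{v_\alpha}(\alpha)=0$ and $e_{v_\alpha}(t^*)>\delta/2$. Hence $I'$ extends at most $2\eta(t^*-\alpha)/\delta$ to the left of $\alpha$. This is trivially true if $\alpha=0$. Likewise, $I'$ extends at most $2\eta(\beta-t^*)/\delta$ to the right of $\beta$. Therefore $|I'|\le(1+2\eta/\delta)|I|$.

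Step 1(c) ensures $e_v(\theta)\le-\delta/2$. (In the non-convex method, a call with $m>0$ is the last one.) If $\eta<\delta/2$, it follows that $\theta\notin I'$. The interval $I'$ then lies on one side of the midpoint $\theta$, so $|I'|\le(\frac12+2\eta/\delta)|I|$.

Whether or not $\eta<\delta/2$, these bounds give $|I'|\le\frac12(1+6\eta/\delta)|I|$, and thus

$$\log_2|I'|\le\log_2|I|-1+9\eta/\delta .$$

Since the tolerances are nonincreasing, $\eta/\delta$ is at most the sum of the corresponding ratios $\eta_i/\delta_i$. Sum over consecutive calls. The first interval has length at most $1$, and (4) applies to the last. ∎

In particular, every while loop terminates.

## B PROOF OF THE MAIN THEOREMS

### B.1 Proof of Theorem 1

Since $f$ is convex, $f_{x_k}\le f$. Applying Lemma 1 to $x^*$ and to $x_0$ shows that $\ell\le\min\{f^*,f(x_0)\}$ at all times. By step 2 and Lemma 2,

$$f(x_{k+1})-f^*\le(1-\gamma_k)(f(x_k)-f^*)+\tfrac32\gamma_k^2 .$$

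Multiplying by $(k+1)(k+2)$ gives

$$(k+1)(k+2)(f(x_{k+1})-f^*)\le k(k+1)(f(x_k)-f^*)+6 .$$

Hence $f(x_K)-f^*\le6/(K+1)$. The same argument gives $g(x_K)-\hat g\le6/(K+1)$.

It remains to count the calls. By (2), we have $F\ge\min_{\mathcal Z}f-\frac12-f(x_0)$ and $G\ge g^*-\frac12-\hat g$. So we may take $R=\Delta+1$. By Lemma 2, we may take $\eta_k=2\gamma_k$, which is at least $\frac32\gamma_k+\frac12(\delta_k-\delta_{k+1})$. Including the call that initializes $\ell$, Lemma 3 bounds the total by

$$2+\log_2\big(2+(\Delta+1)(K+1)\big)+18(K-1)\le18K+\log_2\big((\Delta+1)(K+1)\big).$$

Returning to the original units completes the proof. ∎

### B.2 Proof of Theorem 2

Write $c=L_fD^2\le1$.

*First stage.* By (2), the initial gap of $f_{x_0}$ is at most $\Delta+\frac12$. So Theorem 1 applies with $O(N+\log(1+N\Delta))$ calls. The output $\hat x$ satisfies $g(\hat x)\le\hat g+\epsilon/2$ and $f_{x_0}(\hat x)\le f_{x_0}(x^*)+\epsilon/2$. Using (2) twice, we obtain

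$$f(y_0)\le f^*+c+\epsilon/2,\qquad f(y_0)\le f(x_0),\qquad g(y_0)\le\hat g+\epsilon/2 .$$

*Progress in the second stage.* With $\gamma=\delta=\epsilon/3$, Lemma 2 gives

$$g(y_{k+1})-\hat g\le(1-\gamma)(g(y_k)-\hat g)+\gamma\epsilon/2,\qquad f(y_{k+1})\le f(y_k)-\epsilon^2/6 .$$

Hence every iterate has $g(y_k)\le\hat g+\epsilon/2\le g^*+\epsilon$.

*Correctness of the output.* Let $s\in\mathcal X_g^*$, and note that $\langle\nabla f(y_k),y_k-s\rangle=f(y_k)-f_{y_k}(s)$. If the method stops because $m>0$, Lemma 1 gives $f_{y_k}(s)>f(y_k)-\epsilon$. If it stops because $f(y_k)\le f(y_0)-\frac32c$, then

$$f(y_k)-f_{y_k}(s)\le f(y_k)-f^*+c/2\le\epsilon/2 .$$

In both cases $\mathcal G(y_k)\le\epsilon$.

*Complexity.* Suppose that the method does not return at the start of iteration $k$. Then $f(y_0)-f(y_k)\le\min\{\Delta,\frac32c\}\le\frac32H$, so $k\le9H/\epsilon^2$.

We apply Lemma 3 with $R=\Delta+1$ and $\eta_i=\frac32\gamma+f(y_i)-f(y_{i+1})$. The last two terms account for the decrease of $\ell$. Then

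$$\sum_{i<k}\frac{\eta_i}{\delta}\le\frac32k+\frac{9H}{2\epsilon}=O(H/\epsilon^2).$$

In the original units, $H/\epsilon^2$ becomes $NH/\epsilon_f$ and $N\Delta$ becomes $\Delta/\epsilon_f$. ∎

## C PROOF OF THEOREM 3

**The polytope.** Put

$$J=\Big\lfloor\frac{H}{18\epsilon_f}\Big\rfloor,\qquad M=\Big\lfloor\frac N{16}\Big\rfloor,\qquad a^2=\frac{9\epsilon_f}{L_f}.$$

Take orthonormal vectors $e_1,\dots,e_J$ in the $y$-space and $n_{j,i}$ in the $z$-space. With $u_j=a(e_1+\dots+e_j)$ and $u_0=0$, define

$$p_j=\big(u_{j-1}+\tfrac a2e_j,\ 0\big),\qquad q_{j,i}=\big(u_j,\ \tfrac D2n_{j,i}\big).$$

Let $\mathcal Z$ be the convex hull of the ordered list

$$p_1,\ q_{1,1},\dots,q_{1,M},\ p_2,\ \dots,\ q_{J-1,1},\dots,q_{J-1,M},\ p_J,$$

and let $x_0=p_1$. The squared diameter is at most $Ja^2+D^2/2\le D^2$. Also $f(x_0)-\min_{\mathcal Z}f\le L_fJa^2/2\le\Delta$. Finally, $g^*=0$, and every $p_j$ lies in $\mathcal X_g^*$.

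**The oracle.** The oracle finds the shortest initial segment of the list whose convex hull contains a minimizer, and returns the minimizer of least norm in that hull. It reports infeasibility if there is no minimizer.

Each point of the list introduces one new direction: $p_j$ introduces $e_j$, and $q_{j,i}$ introduces $n_{j,i}$. The key property is that all points after the $t$-th have the same projection onto the span of the first $t$ directions. That projection is $(u_j,0)$, where $e_j$ is the last $e$-vector introduced.

We choose the directions adaptively. The $(t+1)$-st is fixed at call $t$, orthogonal to the earlier directions and to all objective vectors and halfspace normals submitted so far. Call $t$ then cannot distinguish among the points after the $t$-th. Its answer therefore lies in the hull of the first $t+1$ points and depends only on them.

After the last call, we choose the remaining directions orthogonal to the output $x$ as well. All points of the list have nonnegative coordinates in these directions, and each has a positive coordinate in its own direction. So if $x\in\mathcal Z$, then $x$ is a convex combination of the points revealed.

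The number of points preceding $p_J$ is

$$(J-1)(M+1)>\frac H{54\epsilon_f}\cdot\frac N{16}.$$

Hence $x=(y,z)$ is a convex combination of points that precede $p_J$.

**The output is not optimal.** Write $y=a\sum_{l<J}c_le_l$. Comparing with $p_J$ gives

$$\mathcal G(x)\ge L_f\|z\|^2+L_fa^2\sum_lc_l(1-c_l).\tag{5}$$

Regard the convex weights as the law of a random variable $X$, which equals $j-\frac12$ on $p_j$ and $j$ on $q_{j,i}$. Then $c_l=\mathbb E\,\pi_l(X)$, where $\pi_l(t)=\min\{1,\max\{0,t-l+1\}\}$. For an independent copy $X'$,

$$2\sum_lc_l(1-c_l)=\mathbb E\sum_l\big[\pi_l(X)(1-\pi_l(X'))+\pi_l(X')(1-\pi_l(X))\big].$$

If $X\ne X'$, the inner sum is at least $|X-X'|\ge\frac12$. If $X=X'$ is not an integer, it equals $\frac12$. Let $B=\sum_{j=1}^{J-1}\Pr(X=j)^2$. We conclude that

$$\sum_lc_l(1-c_l)\ge\frac{1-B}4,\qquad\|z\|^2\ge\frac{D^2B}{4M},$$

where the second bound follows from the Cauchy–Schwarz inequality.

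If $B\le\frac12$, then (5) gives $\mathcal G(x)\ge L_fa^2/8>\epsilon_f$. If $B>\frac12$, then $\|z\|^2>2D^2/N$. In that case $\mathcal G(x)>2L_fD^2/N$ and $g(x)>L_gD^2/N$. By the definition of $N$, one of the two accuracies is violated. ∎

## D A THRESHOLD GAME

The game is played on finitely many ordered *levels*. In each round the player names a level, and the adversary labels the round P or S. For a level $i$, define:

- $P(i)$, the length of the longest subsequence of P-rounds whose levels are nondecreasing and at most $i$;
- $S(i)$, the length of the longest subsequence of S-rounds whose levels are nonincreasing and at least $i$;
- $\bar S(i)$, the number of all S-rounds whose levels are at least $i$.

Thus $P$ is nondecreasing in $i$, and $S$ is nonincreasing. A P-round at level $j$ replaces $P(i)$ by $\max\{P(i),P(j)+1\}$ for every $i\ge j$. An S-round acts symmetrically on $S(i)$ for $i\le j$.

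We call $P(i)+S(i)$ the *load* of $i$, and $P(i)+\bar S(i)$ its *weight*. The game resembles binary search with lies (Rivest et al., 1980), except that only monotone sequences of answers accumulate.

### D.1 A Strategy for the Player

The strategy uses a square-root recursion in the style of van Emde Boas (1977).

**Lemma 4.** *On $n\ge2$ levels, put $\lambda=\max\{2,\lceil\log_2\log_2n\rceil\}$. For every $a>0$, the player can make all loads at least $a$ within $O(a\lambda^2\log\lambda+n)$ rounds.*

*Proof.* Let $\nu_i=2^{2^i}$. We construct strategies that reach any target $a$ on any set of at most $\nu_i$ levels within $A_ia+E_i$ rounds. For $i=0$, name each level $\lceil a\rceil$ times. This gives $A_0=E_0=2$.

For the step from $i$ to $i+1$, put $r=a/\lambda$. We maintain an interval $I$, outside which all loads are at least $a$, and a credit $b\le P(\min I)+S(\max I)$. Initially $I$ contains all levels and $b=0$. Rounds played inside $I$ can be appended to the subsequences that realize $P(\min I)$ and $S(\max I)$. Their contribution therefore adds to the credit. While $b<a$, repeat the following three steps.

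1. Since $|I|\le\nu_i^2$, we can choose at most $\nu_i$ *markers* in $I$, including both ends, with at most $\nu_i$ levels between consecutive markers. Run strategy $i$ on the markers with target $r$. Let $P'$ and $S'$ be the counts from these rounds alone.

   Color marker $j$ by $\min\{\lambda,\lfloor\lambda P'(j)/r\rfloor\}$. Each color class spans an interval $[j,j']$, which we call a *regular* piece. It satisfies
   $$P'(j)+S'(j')\ge(1-1/\lambda)r .$$
   Indeed, either $P'(j)\ge r$, or $P'(j)>P'(j')-r/\lambda$ and $P'(j')+S'(j')\ge r$. The rest of $I$ consists of at most $\lambda$ *exceptional* pieces, each with at most $\nu_i$ levels.

2. Naming a level $j$ a total of $2\lceil a\rceil$ times yields $a$ equal labels. This brings the load to $a$ either on all levels $\ge j$ or on all levels $\le j$. Use such tests in a binary search over the at most $2\lambda+1$ pieces. After $\sigma=\lceil\log_2(2\lambda+1)\rceil$ tests, only one piece is left, and it becomes the new $I$.

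3. If this piece is regular, increase $b$ by $(1-1/\lambda)r$. Otherwise run strategy $i$ on it with target $a-b$, and stop.

There are at most $\lceil\lambda^2/(\lambda-1)\rceil\le\lambda+2$ repetitions. If an exceptional piece occurs after $t\le\lambda+1$ regular ones, the targets passed to strategy $i$ sum to

$$(t+1)r+a-t(1-1/\lambda)r\le(1+3/\lambda)a .$$

If none occurs, they sum to at most $(1+2/\lambda)a$. We may therefore take

$$A_{i+1}=(1+3/\lambda)A_i+2(\lambda+2)\sigma,\qquad E_{i+1}=(\lambda+3)E_i+2(\lambda+2)\sigma .$$

Since $n\le\nu_\lambda$, strategy $\lambda$ applies. It has $A_\lambda=O(\lambda^2\log\lambda)$ and $E_\lambda=\lambda^{O(\lambda)}=O(n)$. ∎

### D.2 A Strategy for the Adversary

**Lemma 5.** *For each $k\ge1$ there are integers $n_k\ge2$ and $c_k\ge1$, with $\log_2n_k\le(10^4k^6)^k$ and $c_k\le(720k^4)^k$, such that the following holds. For every multiple $T$ of $c_k$, the adversary can play $T$ rounds on $n_k$ levels and then select a level of weight at most $T/\rho_k$, where $\rho_k=(k+3)/4$.*

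*Proof.* For $k=1$, take $n_1=2$, $c_1=1$ and any labels. Now assume the claim for $k$. Write $n=n_k$ and $\rho=\rho_k\in[1,k]$. Let $L$ be a multiple of $c_k$, and put $q=L/\rho$.

**Zooming.** A strategy for a given number of levels can be run inside an interval $C$ that is split into that many equal blocks. A round inside $C$ is passed to the strategy as a query of its block. A round above $C$ is labelled P, and a round below $C$ is labelled S. We call these outside rounds *idle*.

The strategy ends by selecting a block. Idle rounds contribute nothing to the weight of a level in $C$. Hence, during the run, each level of the selected block gains at most the weight of that block. If play is interrupted, we complete the run with fictitious rounds, which can only increase weights.

**Episodes.** Put

$$b=12kL,\qquad\bar\tau=12k^2b,\qquad M=\bar\tau/L=144k^3 .$$

We construct a strategy on $n^M+1$ levels, called an *episode*. It stops after a variable number $\tau\in[b,\bar\tau]$ of rounds, and selects a level of weight at most $\tau/(\rho+\frac12)$.

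In the first $b$ rounds, the *opening*, it labels the top level P and all other levels S. It then plays stages $1,2,\dots$. Let $C_0$ consist of all levels except the top one. Stage $j$ runs the $L$-round strategy for $k$ inside $C_{j-1}$, and $C_j$ is the block that it selects. Let $w_j$ be the number of idle rounds in stages $1,\dots,j$, with $w_0=0$.

The episode stops at the end of the first stage $j$ with

$$jq\ge b+w_j,\tag{6}$$

or after $\bar\tau$ rounds, whichever comes first. At most $M$ stages begin. In both cases below, we use

$$\frac1{\rho+1/2}-\frac1{\rho+1}\ge\frac1{6\rho^2}.\tag{7}$$

*Case 1: the episode stops by (6) at stage $j$.* Select the top level. It has $\bar S=0$. We claim that every nondecreasing subsequence of P-rounds has length at most $jq+L$.

If the subsequence contains a round of the opening, then all its later rounds are at the top level. Its length is then at most $b+w_j\le jq$.

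Otherwise, let $i$ be the first stage in which it contains a round above $C_i$, and let $i=j$ if there is no such stage. Each earlier stage contributes at most $q$ rounds. Stage $i$ contributes at most $L$ rounds that are not idle. All its rounds in later stages lie above $C_i$, so they are idle. Inequality (6) holds at $j$ and fails at $i-1$. The length is therefore at most

$$(i-1)q+L+w_j-w_{i-1}\le(i-1)q+L+(jq-b)-\big((i-1)q-b\big)=jq+L .$$

This proves the claim.

Since (6) fails at $j-1$, we have

$$\tau=b+jL+w_j>jL+(j-1)q=(\rho+1)jq-q .$$

So the weight is at most $\tau/(\rho+1)+2L$. Moreover, $\tau\ge\rho jq\ge\rho b\ge12\rho^2L$. By (7), the weight is at most $\tau/(\rho+\frac12)$.

*Case 2: the episode stops after $\bar\tau$ rounds.* Suppose that $j$ stages are complete. Since (6) fails at $j$, we have $\bar\tau\ge b+jL+w_j>(\rho+1)jq$. Complete the current stage fictitiously, and select any level of the resulting block. Its weight is at most

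$$b+(j+1)q\le\frac{\bar\tau}{\rho+1}+2b\le\frac{\bar\tau}{\rho+1/2},$$

by (7) and $\bar\tau\ge12\rho^2b$.

**Chaining the episodes.** Let $T=5k\bar\tau=720k^4L$. Play episodes one after another, each inside the block selected by the previous one. At most $T/b=60k^3$ episodes begin within $T$ rounds, so

$$n_{k+1}=(n^M+1)^{60k^3}$$

levels suffice. After completing the last episode fictitiously, we obtain a level of weight at most

$$\frac{T+\bar\tau}{\rho+1/2}\le\frac T{\rho+1/4},$$

where we used $4\rho+1\le5k$. Finally, $c_{k+1}=720k^4c_k$ and $\log_2n_{k+1}\le10^4k^6\log_2n_k$. ∎

## E PROOFS OF THE GRADIENT BOUNDS

### E.1 Proof of Theorem 4

The basic step below is an accelerated level step, as in Lan (2015) and Cao et al. (2024). Lemma 4 decides at which level to take it.

We maintain $\bar x\in\mathcal Z$ and scalars $\ell$ and $h$ with

$$\ell\le f^*,\qquad f(\bar x)\le\ell+h,\qquad g(\bar x)\le\hat g+h.\tag{8}$$

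Initially, let $\bar x$ minimize $f_{x_0}$ over $\{v\in\mathcal Z:g_{x_0}(v)\le\hat g\}$, a set that contains $\mathcal X_g^*$. Let $\ell$ be the minimum value. By (2), condition (8) holds with $h=\frac12$, and $f(x_0)-\ell\le\Delta+\frac12$. Each phase will multiply $h$ by $0.55$ without decreasing $\ell$. We stop when $h\le\epsilon/2$, and then $\bar x$ is $(\epsilon,\epsilon)$-optimal.

**One phase.** Put $\gamma=\sqrt{h/10}$. Define levels $j=0,\dots,n$ with values $t_j=\ell+2^jh/10$, where $n\ge1$ is the least integer with $t_n\ge f(x_0)$. Then $n=O(\log\Gamma)$. Each level has two points $x^j,z^j\in\mathcal Z$, both initially equal to $\bar x$.

We follow the player's strategy of Lemma 4 with target $5/\gamma$. When it names level $j$, we evaluate the gradients at $y=(1-\gamma)x^j+\gamma z^j$ and form

$$\mathcal K=\{v\in\mathcal Z:f_y(v)\le t_j,\ g_y(v)\le\hat g\}.$$

Let $z^+$ be the projection of $z^j$ onto $\mathcal K$, or $z^+=z^j$ if $\mathcal K$ is empty.

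- If $\mathcal K$ is empty or $\|z^+-z^j\|^2>\gamma D^2$, label the round S. Set $z^i=z^+$ at each level $i\le j$ where $S(i)$ increases.
- Otherwise label the round P, and let $x^+=(1-\gamma)x^j+\gamma z^+$. Set $x^i=x^+$ at each level $i\ge j$ where $P(i)$ increases.

The following properties hold throughout, for every level $i$:

$$\max\{f(x^i)-t_i,\ g(x^i)-\hat g\}\le(1-\gamma)^{P(i)}h+\gamma^2/2,\tag{9}$$

$$t_i\ge f^*\ \Longrightarrow\ \|z^i-x^*\|^2\le(1-\gamma S(i))D^2.\tag{10}$$

They hold initially. In a P-round, $\|x^+-y\|^2\le\gamma^3D^2$. So (2) and convexity give

$$f(x^+)\le f_y(x^+)+\gamma^3/2\le(1-\gamma)f(x^j)+\gamma t_j+\gamma^3/2,$$

and the same holds for $g$ with $\hat g$ in place of $t_j$. Each updated level has $t_i\ge t_j$ and new count $P(j)+1$, where $P(j)$ is the value before the round. This preserves (9).

In an S-round, suppose that an updated level has $t_i\ge f^*$. Then $t_j\ge f^*$, so $x^*\in\mathcal K$. The projection satisfies

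$$\|z^+-x^*\|^2\le\|z^j-x^*\|^2-\|z^+-z^j\|^2,$$

which preserves (10).

**The end of the phase.** Call level $j$ *solved* if we hold a point $x$ with $f(x)\le t_j+h/10$ and $g(x)\le\hat g+h/10$. The top level is solved by $x_0$. When the game ends, each level has $P(j)\ge3/\gamma$ or $S(j)>1/\gamma$. In the first case it is solved by (9), because $e^{-3}<1/20$. In the second case $t_j<f^*$ by (10).

Let $j$ be the lowest solved level, and let $x$ be its point.

- If $j=0$, replace $\bar x$ by $x$.
- If $j\ge1$, then $t_{j-1}=(\ell+t_j)/2<f^*$. Replace $\ell$ by $t_{j-1}$ and $\bar x$ by $(\bar x+x)/2$.

In both cases, (8) holds with $0.55h$ in place of $h$.

By Lemma 4, a phase uses $O(h^{-1/2}\Lambda^2\log\Lambda+\log\Gamma)$ gradient evaluations. There are $O(\log\Gamma)$ phases, and the values $h^{-1/2}$ sum to $O(\sqrt N)$. ∎

### E.2 Proof of Theorem 5

Following Guzmán and Nemirovski (2015), we take $g$ to be a smoothed maximum of adaptively chosen affine functions. Lemma 5 determines their slopes and offsets.

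Fix $k\ge4$, and put $n=n_k$ and $K=8n$. Let $T$ be a multiple of $2c_k$ such that $a:=4T/k\ge K^{2n}$, and note that $a\le T$. We consider an algorithm with $T/2-1$ queries, and treat its output as one more query.

We first work on the ball of radius $R=\sqrt{108aT}$, and rescale at the end. Write $x=(y,w)\in\mathbb R\times\mathbb R^{d-1}$, so that $f(x)=y$. Define $\kappa_j=K^{1-j}/\sqrt T$ for $j=0,\dots,n$.

**The construction.** The *level* of a query $(y,w)$ is the least $j\in\{1,\dots,n\}$ with $\kappa_jy\le7$, or $n$ if there is none. For each query we play two rounds against the adversary of Lemma 5, at levels $j$ and $j^+=\min\{j+1,n\}$.

Suppose that round $t$ has level $j_t$. Put $u_t=1/a$ if its label is P, and $u_t=1/T$ if its label is S. With $P_{t-1}$ denoting the counts before the round, define

$$o_t=6-\frac{j_t}n-\frac tT-\frac{P_{t-1}(j_t)}a,\qquad\psi_t(y,w)=o_t-\kappa_{j_t}y+\sqrt{u_t}\,\langle v_t,w\rangle .$$

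Here $v_t$ is a unit vector orthogonal to the earlier $v$'s and to the $w$-parts of all queries so far. It exists when $d>3T/2$. By the update rule for $P$,

$$t'>t\ \text{ and }\ j_{t'}\ge j_t\quad\Longrightarrow\quad o_{t'}\le o_t-u_t-(j_{t'}-j_t)/n.\tag{11}$$

Let

$$\psi=\max\{0,\psi_1,\dots,\psi_T\},\qquad g(x)=\min_z\big\{\psi(z)+\tfrac12\|x-z\|^2\big\}.$$

The Moreau envelope $g$ is convex and nonnegative, and its gradient is $1$-Lipschitz. Since $\psi$ is $\sqrt2$-Lipschitz, $\psi-1\le g\le\psi$.

**Consistency.** We answer a query $x=(y,w)$ of level $j$ using the envelope of the maximum of $0$ and the pieces defined so far, including its two new pieces. Let $z=(y',w')$ be the corresponding minimizer. It suffices to show that no later piece exceeds this maximum at $z$. Then $z$ is also the minimizer for $\psi$, and the answer agrees with $g(x)$ and $\nabla g(x)=x-z$.

The vector $x-z$ is a convex combination of $0$ and the gradients of the existing pieces. Hence $|y'-y|\le\kappa_1\le1$, and:

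- each new piece has $\psi_t(z)\ge o_t-u_t-\kappa_{j_t}y'$;
- each later piece has $\psi_{t'}(z)=o_{t'}-\kappa_{j_{t'}}y'$.

There are three cases for a later piece.

1. If $j_{t'}<j$, then $\kappa_{j_{t'}}y>7$. So $\kappa_{j_{t'}}y'\ge6$ and $\psi_{t'}(z)\le0$.
2. If $j_{t'}\in\{j,j^+\}$, then by (11) the new piece of the same level is at least $\psi_{t'}$ at $z$.
3. If $j_{t'}>j^+$, then $j^+=j+1$ and $\kappa_jy'\le8$. So $(\kappa_{j+1}-\kappa_{j_{t'}})y'\le8/K=1/n$. By (11), the new piece of level $j+1$ is at least $\psi_{t'}$ at $z$.

**A lower-level solution.** Lemma 5 gives a level $i$ with $P(i)+\bar S(i)\le a$ after all $T$ rounds. Define

$$\tilde y=\frac6{\kappa_{i-1}},\qquad\tilde w=-\sum_{t:\,j_t\ge i}\frac{6}{\sqrt{u_t}}\,v_t .$$

Every piece is nonpositive at $(\tilde y,\tilde w)$, because $o_t\le6$. Moreover,

$$\|\tilde w\|^2\le36\big(Ta+\bar S(i)T\big)\le72aT,\qquad\tilde y^2\le36K^{2n}T\le36aT .$$

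So this point lies in the ball. It follows that $g^*=0$ and $f^*\le\tilde y$.

**The output fails.** Let the output $\hat x=(\hat y,\hat w)$ have level $j$. If $\hat y>2\tilde y$, then

$$f(\hat x)-f^*>\tilde y\ge6\sqrt T/K .$$

Otherwise $\kappa_i\hat y\le12/K\le1$, so $j\le i$. We claim that one of the two pieces created for the output has $j_t\le i$ and $\kappa_{j_t}\hat y\le1$. If $j=i$, the first piece has this property. If $j<i$, the second does, since $\kappa_{j+1}\hat y\le7/K$. This piece has $o_t\ge6-1-1-P(i)/a\ge3$. Hence $\psi(\hat x)\ge2$ and $g(\hat x)\ge1$.

**Rescaling.** Replace $g(x)$ by $g(Rx)/R^2$ and the ball by the unit ball. The gradient remains $1$-Lipschitz. The output now has lower-level error at least $1/R^2$, or upper-level error greater than $6\sqrt T/(KR)\ge1/R^2$. So it is not $(\epsilon,\epsilon)$-optimal whenever

$$\epsilon<\frac1{R^2}=\frac k{432T^2}.$$

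Given a small $\epsilon$, let $k$ be the largest integer for which $(8n_k)^{2n_k}$ and $c_k$ are both at most $\epsilon^{-1/4}$. Lemma 5 gives $\log\log n_k=O(k\log k)$, so $k=\Omega(\Lambda/\log\Lambda)$. Let $T$ be the largest multiple of $2c_k$ with $432T^2<k/\epsilon$. Then $T=\Theta(\sqrt{k/\epsilon})$. For small $\epsilon$, we also have $a\ge\epsilon^{-1/4}\ge K^{2n}$ and $3T/2<1/\epsilon\le d$. Thus $T/2-1=\Omega\big(\sqrt{\Lambda/(\epsilon\log\Lambda)}\big)$ queries do not suffice. ∎
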